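\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tF}{\widetilde{\mathbf{F}}}
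\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\pt}{\mathsf{p}}

\begin{document}

\title{Gluck's bound for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15; Secondary 20B15, 20D06, 20H30}
\keywords{Finite groups, character degrees, largest degree, Gluck's conjecture, generalized Fitting subgroup, orbits of linear groups}

\begin{abstract}
Let $b(G)$ be the largest irreducible character degree of a finite group $G$, and let $\tF(G)/\Phi(G)$ be the generalized Fitting subgroup of $G/\Phi(G)$. We prove that $|G:\tF(G)|\leq b(G)^2$ for every finite group $G$. The exponent $2$ is best possible. For solvable groups this is Gluck's conjecture, recently proved by Zhang. Our result removes from a theorem of Cossey, Halasi, Mar\'oti and Nguyen both the $\pi$-solvability hypothesis and the restrictions at the primes $2$ and $3$.
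\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and put
\[b(G):=\max\{\chi(1)\mid \chi\in\Irr(G)\}.\]
We write $\bF(G)$, $\bF^*(G)$ and $\Phi(G)$ for the Fitting, generalized Fitting and Frattini subgroups. In 1985 D.~Gluck~\cite{Gluck} conjectured that $|G:\bF(G)|\leq b(G)^2$ when $G$ is solvable. His exponent $13/2$ was lowered to $3$ by A.~Moret\'o and T.\,R.~Wolf~\cite{MoretoWolf} and to about $2.595$ by Y.~Yang~\cite{Yang}. The conjecture has now been proved by B.~Zhang~\cite{Zhang}.

Less is known beyond solvable groups. J.\,P.~Cossey, Z.~Halasi, A.~Mar\'oti and H.\,N.~Nguyen~\cite[Theorem~1]{CHMN} treated the $\pi$-solvable groups $G$, where $\pi$ consists of the primes dividing $|\bF^*(G/\Phi(G))|$. They obtained $|G:\bF(G)|\leq b(G)^3$, and the exponent $2$ provided that neither $64$ nor $81$ divides $|\bF(G/\Phi(G))|$. For arbitrary groups they obtained the exponent $4$.

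Gluck's inequality fails for the simple groups $\SL_2(2^f)$, so a version for all groups has to allow for non-abelian minimal normal subgroups. Define $\tF(G)$ by
\[\tF(G)/\Phi(G)=\bF^*(G/\Phi(G)).\]
This quotient is the socle of $G/\Phi(G)$. Our main result says that no other change is needed.

\begin{theorem}\label{main}
Every finite group $G$ satisfies $|G:\tF(G)|\leq b(G)^2$.
\end{theorem}

\begin{corollary}\label{cor}
If $G/\Phi(G)$ has no non-abelian minimal normal subgroup, then $|G:\bF(G)|\leq b(G)^2$. In particular this holds whenever $G$ is $\pi$-solvable for the set $\pi$ of prime divisors of $|\bF^*(G/\Phi(G))|$.
\end{corollary}

\begin{proof}
In these cases $\tF(G)=\bF(G)$.
\end{proof}

The exponent $2$ cannot be lowered, even in the first assertion of Corollary~\ref{cor}. For odd $n\geq5$ the group $G=C_2\wr\Sy_n$ has $\tF(G)=\bF(G)$ of index $n!$, while $b(G)^2\leq|G|=2^nn!$.

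Theorem~\ref{main} follows from a result on linear groups in which no condition is placed on the composition factors or on the characteristic. Throughout, $H_v$ denotes the stabilizer of $v$ in $H$.

\begin{theorem}\label{orbit}
Let $V$ be a finite faithful completely reducible module, possibly of mixed characteristic, for a finite group $H$. Then some $v\in V$ satisfies
\[|H:H_v|\,b(H_v)\geq|H|^{1/2}.\]
\end{theorem}

The factor $b(H_v)$ is essential, as the natural module of $\GL_n(2)$ shows. The idea of making up for a short orbit by a large character of the stabilizer is central to~\cite{Zhang}. There it is shown, for solvable $H$, that some $H_v$ has no nilpotent subgroup of order greater than $|H:H_v|$. This is false for $\GL_n(2)$ with $n\geq4$, so we work with character degrees directly. Our proof depends on the classification of finite simple groups. It includes some inspection of published lists of primitive groups and of maximal subgroups.

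Section~\ref{invariants} introduces the two invariants that we use. Sections~\ref{sets}, \ref{symplectic} and~\ref{simple} find suitable stabilizers in permutation groups, in groups of symplectic type and in simple groups. Theorems~\ref{main} and~\ref{orbit} are proved in Section~\ref{proofs}, which ends with a stronger statement that we have not been able to prove.

\section{Two invariants}\label{invariants}

Let $k(K)$ be the class number of a finite group $K$, and $\pt(n)$ the number of partitions of $n$. We often use Nagao's inequality $k(K)\leq k(M)k(K/M)$ for $M\trianglelefteq K$; see~\cite{Gallagher}. By~\cite{Maroti05}, a permutation group of degree $n>2$ has at most $3^{(n-1)/2}$ classes, and at most $\pt(n)$ if it is primitive. In particular the bounds $2^{n-1}$ and $3^{n/2}$ hold for all $n\geq1$.

Put $e(K):=|K|/b(K)$, so that Theorem~\ref{orbit} asserts that $e(H_v)^2\leq|H|$. The function $e$ is multiplicative on direct products, and $e(K)^2\geq|K|$. For $I\leq K$ and $M\trianglelefteq K$ we have
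\[e(I)\leq e(K)\leq|K:I|\,e(I),\qquad e(K)\leq|M|\,e(K/M).\]

To pass through extensions we need a relative version. Let $t(K)$ be the least real number with the following property: whenever $M\trianglelefteq\Gamma$ are finite groups, $\Gamma/M$ embeds in $K$ and $\theta\in\Irr(M)$, some $\chi\in\Irr(\Gamma)$ over $\theta$ satisfies
\[\frac{|\Gamma|}{\chi(1)}\leq t(K)\,\frac{|M|}{\theta(1)}.\]

\begin{lemma}\label{t}
Let $I\leq K$ and $M\trianglelefteq K$.
\begin{enumerate}
\item[\textup{(1)}] $e(K)\leq t(K)\leq|K|$ and $t(I)\leq t(K)$.
\item[\textup{(2)}] $t(K)\leq t(M)t(K/M)$ and $e(K)\leq e(M)t(K/M)$.
\item[\textup{(3)}] $t(K)^2\leq|K|\,k(K)$.
\item[\textup{(4)}] If $K$ is non-abelian, then $t(K)\leq|K|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition. Now let $\Gamma$, $M$, $\theta$ be as in the definition, and let $T$ be the inertia group of $\theta$. At most $k(T/M)$ characters $\psi\in\Irr(T)$ lie over $\theta$~\cite{Gallagher}, and the numbers $(\psi(1)/\theta(1))^2$ add up to $|T/M|$. So one of these numbers is at least $|T/M|/k(T/M)$. Take $\chi=\psi^\Gamma$. Then (3) follows, because $|K|k(K)$ counts commuting pairs and so does not increase on passing to a subgroup.

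For (4) we may assume that $\Gamma/M\cong K$. If $\theta$ does not extend to $\Gamma$, then every $\chi$ over $\theta$ has degree at least $2\theta(1)$. If it extends, then some $\chi$ does, by Gallagher's theorem \cite[Corollary~6.17]{Isaacs}.
\end{proof}

Suppose that $K$ acts on sets $\Omega_1,\dots,\Omega_n$. Let $K_i$ be the group induced on $\Omega_i$ by the kernel of $K$ on $\Omega_1\cup\dots\cup\Omega_{i-1}$. We call the $K_i$ the \emph{coordinate factors} of $K$; compare \cite[\S3]{Zhang}. Each $K_i$ is normal in the group induced by $K$ on $\Omega_i$. If $K$ is faithful on the union, then $|K|=\prod|K_i|$. In that case, if $Y\leq K$ fixes a point or subset $x_i$ of each $\Omega_i$, then
\[|Y|\leq\prod_i|(K_i)_{x_i}|\qquad\text{and}\qquad t(Y)\leq\prod_it((K_i)_{x_i}).\]

\section{Set stabilizers}\label{sets}

The next result will determine the support of our vector. Points may be prescribed, at the cost of a factor $2$ for each.

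\begin{proposition}\label{perm}
Let $P\leq\Sym(\Omega)$ and $J\subseteq\Omega$. Then there is a set $\Delta$ with $J\subseteq\Delta\subseteq\Omega$ whose setwise stabilizer satisfies $t(P_\Delta)^2\leq2^{|J|}|P|$.
\end{proposition}

\begin{proof}
Let $\sigma(P,J)$ be the maximum of $2^{|J|}|P|/t(P_\Delta)^2$ over all $\Delta\supseteq J$. Call $(P,J)$ \emph{exceptional} if $J=\emptyset$ and $P$ is either trivial or the symmetric group on three of the points, fixing the others. In these two cases $\sigma=1$ and $\sigma\geq3/2$ respectively. We show by induction on $|\Omega|$ that $\sigma(P,J)\geq2$ in all other cases. Note that a group isomorphic to $\Sy_3$ which moves more than three points has a subset with trivial stabilizer. This settles the case where $J=\emptyset$ and $P\cong\Sy_3$.

If $P$ is intransitive, split $\Omega$ into two invariant parts, with coordinate factors $P_1$ and $P_2$. Then $\sigma(P,J)\geq\sigma(P_1,J\cap\Omega_1)\,\sigma(P_2,J\cap\Omega_2)$. This is at least $2$ unless both pairs are exceptional and some $P_i$ is trivial, and then $J=\emptyset$ and $P\cong\Sy_3$.

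Suppose that $P$ is transitive and imprimitive, with minimal blocks $B_i$ of size $m$. Let $Q$ be the group induced on the set of blocks, let $K_i$ be the coordinate factors of the kernel, and put $J_i=J\cap B_i$. Each $K_i$ is subnormal in a primitive group of degree $m$. We shall define a set $J'$ of blocks and take $\Delta'\supseteq J'$ attaining $\sigma(Q,J')$. We then choose sets $J_i\subseteq\Delta_i\subseteq B_i$ so that $|\Delta_i|$ determines whether $i\in\Delta'$. The union of the $\Delta_i$ shows that
\[\sigma(P,J)\geq\sigma(Q,J')\,2^{-|J'|}\prod_i\sigma_i,\qquad\text{where }\sigma_i:=\frac{2^{|J_i|}|K_i|}{t((K_i)_{\Delta_i})^2}.\]

If $m\neq3$, let $J'$ consist of the $i$ with $J_i\neq\emptyset$ or $K_i\neq1$. For such $i$ the pair $(K_i,J_i)$ is not exceptional, since a primitive group containing a transposition is symmetric. So we can arrange that $\sigma_i\geq2$, and this forces $\Delta_i\neq\emptyset$. For $i\notin J'$ take $\Delta_i=B_i$ if $i\in\Delta'$ and $\Delta_i=\emptyset$ otherwise. We are done unless $(Q,J')$ is exceptional, in which case $J=\emptyset$ and $P\cong\Sy_3$.

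If $m=3$, let $J'$ consist of the $i$ with $|J_i|\geq2$. For these, $\Delta_i=J_i$ gives $\sigma_i\geq2$. For $i\notin J'$ take $|\Delta_i|=2$ if $i\in\Delta'$ and $|\Delta_i|=1$ otherwise. Then $\sigma_i\geq1$, and $\sigma_i\geq3/2$ if $K_i\neq1$. If $(Q,J')$ is exceptional, then $|\Omega|=9$, so $K_1\neq1$ and $\sigma(P,J)\geq9/4$.

Finally let $P$ be primitive of degree $m$, and put $j=|J|$. There are three cases.

\medskip
(1) $P\geq\Al_m$. If $j>m/2$, take $\Delta=J$. Then $|P:P_\Delta|=\binom mj\geq2^{m-j}$ and $k(P_\Delta)\leq2^{m-1}$, so Lemma~\ref{t}(3) applies. Otherwise take $|\Delta|=a:=\lfloor m/2\rfloor$. Since $k(\Al_n)\leq\pt(n)$, we have $k(P_\Delta)\leq\pt(a)\pt(m-a)$. This is at most $\frac12\binom ma$ for $m\geq6$. For $m\leq5$ the same choice works by parts (1) and (4) of Lemma~\ref{t}, except that for $P=\Sy_4$ and $j=0$ we take $|\Delta|=1$.

\medskip
(2) Some subset $\Gamma$ has trivial stabilizer. If $j=0$, take $\Delta=\Gamma$. Otherwise put $\Delta_1=\Gamma\cup J$ and $\Delta_2=(\Omega\setminus\Gamma)\cup J$. The group $P_{\Delta_1}\cap P_{\Delta_2}$ stabilizes $J$ and $\Gamma\setminus J$, so its orbit containing $\Gamma\cap J$ is regular. Hence its order is at most $\binom j{\lfloor j/2\rfloor}\leq2^{j-1}$. It follows that $|P_{\Delta_1}||P_{\Delta_2}|\leq2^{j-1}|P|$, and one of the two sets works.

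\medskip
(3) By Seress~\cite{Seress}, $43$ groups remain; they are also listed in \cite[\S3]{DHM}. If $k(P)\leq2^{j-1}$, take $\Delta=\Omega$. So we may assume that $2^{j-1}<k(P)\leq\pt(m)$, where $k(P)\leq7$ if $m=6$. Define
\[s=\begin{cases}2&\text{if $m\in\{5,7\}$ or $P=\mathrm{PSL}_2(5)$},\\
4&\text{if $P$ is $M_{12}$, $\mathrm{AGL}_4(2)$ or $M_{23}$},\\
5&\text{if $P$ is $M_{24}$ or $\mathrm{AGL}_5(2)$},\\
3&\text{otherwise}.\end{cases}\]
The bound on $j$ allows us to choose an $s$-subset $T\subseteq\Omega\setminus J$ in general position. This means that $T$ is independent if $\Omega$ is an affine or projective space of dimension at least $2$ (over $\FF_4$ for $\mathrm{A}\GaL_2(4)$), and that $T$ is not a triangle if $P$ is $\Sy_5$ acting on pairs. In each case the orbit of $T$ has length at least $\sqrt{2|P|}$; for most of the groups the length is $\binom ms$. Thus $\Delta=\Omega\setminus T$ satisfies $|P_\Delta|^2\leq|P|/2$.
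\end{proof}

\section{Semilinear groups and groups of symplectic type}\label{symplectic}

\begin{lemma}\label{semilinear}
Let $1\neq B\leq\GaL_1(q)$, with $B\neq\GaL_1(4)$ if $q=4$. Then $|B_c|^2\leq|B|/2$ for some $c\in\FF_q^\times$.
\end{lemma}

\begin{proof}
Put $a=|B\cap\FF_q^\times|$ and $f=|B|/a$. Let $s$ be the least order of a stabilizer $B_c$, and suppose that $2s^2>af$. Then $s\geq2$, and $y:=q^{1/s}$ is an integer. Each $B_c$ embeds in the Galois group, and its order is a divisor $d\geq s$ of $f$. There are at most $f/s$ such divisors. For each there are at most $a$ possible subgroups, and each of these fixes $q^{1/d}-1\leq y-1$ non-zero vectors. Therefore
\[y^s-1\leq(af/s)(y-1)<2s(y-1).\]
This forces $s=y=2$. So $q=4$ and $B=\GaL_1(4)$.
\end{proof}

\begin{lemma}\label{lowdim}
Let $U$ be a vector space over a field of prime order $r$, and let $X\leq\GL(U)$ be completely reducible. Suppose that $\dim U\leq3$, or that $r=2$ and $X$ lies in $\Sp_4(2)$ or $\mathrm O_6^\pm(2)$ with natural module $U$. Then $k(X)\leq|U|$.
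\end{lemma}

\begin{proof}
The hypothesis passes to the coordinate factors on irreducible summands. So by Nagao's inequality we may assume that $X$ is irreducible.

Let $\dim U\leq3$. If $r\nmid|X|$, apply the $k(GV)$ theorem~\cite{GMRS}. Otherwise the subgroup structure of $\GL_2(r)$ and $\GL_3(r)$ (see~\cite{BHR}) leaves the following cases.
\begin{itemize}
\item $X=\GL(U)$, which has fewer than $|U|$ classes.
\item $\SL(U)\leq X$, with index at most $(r-1)/2$. Here we use $k(\SL_2(r))\leq r+4$ and $k(\SL_3(r))\leq r^2+r+8$.
\item $r\geq5$ and $\Omega_3(r)\trianglelefteq X$, with index at most $2(r-1)$. Here $k(\Omega_3(r))=(r+5)/2$.
\item $|U|=27$ and $X$ lies in $2\times(13{:}3)$ or $2\times\Sy_4$. Here $k(X)\leq14$.
\end{itemize}

The groups $\Sp_4(2)\cong\Sy_6$ and $\mathrm O_6^+(2)\cong\Sy_8$ are covered by the bound $3^{(n-1)/2}$. An irreducible subgroup $X$ of $\mathrm O_6^-(2)$ either contains $\Omega_6^-(2)$, so that $k(X)\leq25$, or lies in one of $3^3{:}(2\times\Sy_4)$ and $3^{1+2}{:}\GL_2(3)$; see~\cite{Atlas}. Let $R$ be the normal subgroup of order $27$, and put $\bar X=XR/R$. Then $k(\bar X)\leq10$ in the first group and $k(\bar X)\leq8$ in the second. In the first group $3$ divides $|\bar X|$, by irreducibility.

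If $|X\cap R|\leq3$, then $k(X)\leq30$. If $|X\cap R|=9$, then $\bar X\leq D_{12}$ and $k(X)\leq54$. Now let $R\leq X$. In the first group $\bar X$ has at most $10$ orbits of non-principal characters of $R$, and their stabilizers have at most $5$ classes. So $k(X)\leq10+50$. In the second, $R$ has two non-linear characters, and its eight non-principal linear characters have stabilizers inside $\Sy_3$. So $k(X)\leq8+16+24$.
\end{proof}

Let $F$ be a field of order $q$, and $r$ a prime divisor of $q-1$. Let $R$ be the central product of $F^\times$ and an extraspecial group of order $r^{1+2n}$, of exponent $r$ if $r$ is odd. We consider $R$ on its natural module, of dimension $r^n$ over $F$. The group $W=R/F^\times$ is a symplectic space over $\FF_r$, and it permutes the \emph{lines}, that is, the one-dimensional subspaces. A line is \emph{regular} if its stabilizer in $W$ is trivial.

We call $W$ \emph{real} if $r=2$ and $q\equiv3\pmod4$. Then $W$ carries a quadratic form $Q$, where $Q(w)=0$ if and only if $w$ has a lift with square $1$.

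\begin{lemma}\label{lines}
With this notation the following hold.
\begin{enumerate}
\item[\textup{(1)}] There is a regular line, unless $(q,n)=(5,1)$, or $q=3$ and $W$ has type $\mathrm O_2^+$ or $\mathrm O_4^-$.
\item[\textup{(2)}] Suppose that $n\geq2$, that $n\geq3$ if $r=2$, and that $n\geq4$ if $W$ is real. Let $0\neq w\in W$, with $Q(w)=0$ if $W$ is real. Then some line has stabilizer $\langle w\rangle$.
\item[\textup{(3)}] Suppose that $W$ is real and $n\geq4$, and let $\Pi\leq W$ be an anisotropic plane. Then there is a regular line $x$ such that every semilinear map normalizing $R$ and fixing $x$ sends $\Pi$ to $\Pi$ or into $\Pi^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
An orthogonal decomposition of $W$ gives a tensor decomposition of the module. The stabilizer of a tensor product of lines is the sum of their stabilizers.

(1) Unless $W$ is real of minus type, the module has a basis indexed by $\FF_r^n$ on which $R$ is generated by scalars, translations and multiplications by characters. The sum of the basis vectors indexed by an affine basis spans a regular line, except when $r^n=2$. If $r^n=2$, then at most $6$ of the $q+1$ lines are not regular, and all lines are regular if $W$ is real of minus type. Finally, a real space of minus type is the orthogonal sum of an anisotropic plane and a space of plus type.

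(2) Choose a non-degenerate plane containing $w$. Tensor an eigenline of $w$ for this plane with a regular line for its orthogonal complement, which exists by (1).

(3) Let $x=\langle v\rangle$ with $v=v_1\otimes v_2$, where $v_1$ and $v_2$ span regular lines for $\Pi$ and $\Pi^\perp$. The elements of $R$ of order dividing $4$ form an extraspecial group. It preserves a non-degenerate bilinear form $\beta=\beta_1\otimes\beta_2$, unique up to scalars. Hence the set
\[\Sigma:=\{g\in W\mid\beta(v,\hat gv)\neq0\},\]
where $\hat g$ denotes a lift of $g$, is invariant under the maps in question. We have $\Sigma=\Sigma_1\times\Sigma_2$, with $\Sigma_i$ defined by $v_i$. As $\beta_1$ is the determinant form and $v_1$ is not an eigenvector, $\Sigma_1=\Pi\setminus\{0\}$.

The set $\Sigma_2$ spans $\Pi^\perp$. Indeed, taking traces shows that the rank one map $u\mapsto\beta_2(v_2,u)v_2$ is a linear combination of the $\hat g$ with $g\in\Sigma_2$. So any $y\in\Pi^\perp$ orthogonal to $\Sigma_2$ commutes with this map and fixes $\langle v_2\rangle$, whence $y=0$.

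Let $f(y)$ be the average of $(-1)^{\langle g,y\rangle}$ over $g\in\Sigma$. For $y_1\in\Pi$ and $y_2\in\Pi^\perp$ we have $f(y_1+y_2)=f(y_1)f(y_2)$. Moreover $f(y_1)=-1/3$ for $y_1\neq0$, and $f(y_2)=1$ only for $y_2=0$. So every $y$ with $f(y)=-1/3$ lies in $\Pi\cup\Pi^\perp$. The image of $\Pi$ therefore lies in this union, and hence in one of the two subspaces.
\end{proof}

\section{Line stabilizers in simple groups}\label{simple}

For a finite group $O$, let $\kappa(O)$ be the largest class number of a subgroup of $O$. Let $S$ be a non-abelian simple group and put
\[\gamma(S):=\sqrt3\,\kappa(\Out(S)).\]
We call $Y\leq S$ \emph{small} if $\gamma(S)e(Y)^2\leq|S|$. For $\theta\in\Irr(Y)$, let $O(Y,\theta)$ be the image in $\Out(S)$ of the stabilizer of the pair $(Y,\theta)$ in $\Aut(S)$. We call $Y$ \emph{good} if some $\theta\in\Irr(Y)$ satisfies
\begin{equation}\label{good}
\sqrt3\,\kappa(O(Y,\theta))\,\bigl(|Y|/\theta(1)\bigr)^2\leq|S|.
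\end{equation}
Every subgroup of a small subgroup is small, and hence good. The aim of this section is the following.

\begin{proposition}\label{goodline}
Let $\hat S$ be quasisimple with $\hat S/\bZ(\hat S)=S$. Let $V$ be a non-trivial irreducible $\FF_p\hat S$-module, viewed as a vector space over its endomorphism field. Then $V$ has a line such that every subgroup of its stabilizer in $S$ is good.
\end{proposition}

We begin with a computation familiar from the theory of Gelfand--Graev characters; compare \cite[\S8.1]{Carter}. For the mirabolic subgroup of $\GL_n(q)$ it is classical.

\begin{lemma}\label{parabolic}
Let $S$ be simple of Lie type in characteristic $r$, and let $P$ be a proper parabolic subgroup. Then $e(P)\leq|S|_r$.
\end{lemma}

\begin{proof}
We use the split $BN$-pair of $S$, with $B=UT\leq P$. Let $\psi$ be a non-degenerate linear character of $U$. Thus $\psi$ is trivial on the non-simple root subgroups. On each simple root subgroup it comes from a non-trivial additive character of a field, on which $T$ acts by multiplications. It suffices to show that $\psi^P$ is irreducible. By Mackey's criterion we must show that $\psi$ and $\psi^n$ differ on $U\cap U^n$ whenever $1\neq n\in N\cap P$.

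For $n\in T$ this holds because $\bZ(S)=1$. Otherwise let $w\neq1$ be the image of $n$ in the Weyl group, and let $I$ be the set of simple roots occurring in a reduced word for $w$. The diagram is connected and $P\neq S$, so some simple root $\alpha\notin I$ is adjacent to $I$. The stabilizer of $\alpha$ in $W_I$ is generated by the simple reflections it contains, since $-\alpha$ is dominant for $W_I$. Hence $w\alpha\neq\alpha$. As $w\alpha-\alpha$ lies in the span of $I$, the root $w\alpha$ is positive and not simple. So $\psi$ is non-trivial on the root subgroup of $\alpha$ but trivial on that of $w\alpha$, as required.
\end{proof}

We use the notation of~\cite{Atlas} for simple groups and their subgroups. Let $\mathcal L$ consist of
\begin{gather*}
L_3(3),\ U_3(3),\ U_3(4),\ U_4(2),\ U_4(3),\ U_5(2),\\
\PSp_4(5),\ \Sp_6(2),\ \PSp_6(3),\ \Omega_8^+(2),\ G_2(3),\ \mathrm{Sz}(8),
\end{gather*}
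together with the Tits group and the sporadic groups.

\begin{lemma}\label{atlas}
Every proper subgroup of a group in $\mathcal L$ is small. So is every proper transitive subgroup of $\Al_n$ for $n\geq7$, and every proper subgroup of $\Al_7$ other than $\Al_6$.
\end{lemma}

\begin{proof}
Let $M<S$ have solvable radical $R$. By~\cite{Zhang} we have $e(R)^2\leq|R||\bF(R)|$. So by Lemma~\ref{t}, $M$ is small if
\begin{equation}\label{test}
\gamma(S)\,|\bF(M)|\,k(M/R)\leq|S:M|.
\end{equation}
For the twelve displayed groups other than $U_4(3)$ we have $\gamma(S)|S|_r^2\leq|S|$, so their parabolic subgroups are small by Lemma~\ref{parabolic}.

Now inspect the lists in \cite{Atlas,DLP,Wilson} for the remaining maximal subgroups of the groups in $\mathcal L$, the transitive maximal subgroups of $\Al_n$ for $8\leq n\leq13$, and the maximal subgroups of $\Al_7$ other than $\Al_6$. All of them satisfy \eqref{test}, except those in Table~\ref{tab}. In each of these cases the lower bound for $b(M)$ in the table shows that $M$ is small. These bounds come from the degrees of a section of $M$, or from Clifford theory over $\bF(M)$. The proper subgroups of $\Al_6$ have $e\leq12$, so they are small in $\Al_7$.

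\begin{table}[ht]
\caption{Maximal subgroups $M$ failing \eqref{test}, with a lower bound for $b(M)$ in brackets.}\label{tab}
\begin{tabular}{ll}
\hline
$S$&$M$\\ \hline
$\Al_7$&$L_2(7)$ [8],\quad $\Sy_5$ [6],\quad $(\Al_4\times3){:}2$ [3]\\
$\Al_8$&$2^3{:}L_3(2)$ [21],\quad $2^4{:}(\Sy_3\times\Sy_3)$ [9]\\
$U_4(2)$&$\Sy_6$ [16],\quad $3^{1+2}{:}2\Al_4$ [8],\quad $3^3{:}\Sy_4$ [8]\\
$U_4(3)$&$3^4{:}\Al_6$ [90],\quad $3^{1+4}{:}4\Sy_4$ [27],\quad $U_4(2)$ [81],\quad $2^4{:}\Al_6$ [10]\\
$U_5(2)$&$3\times U_4(2)$ [81],\quad $3^4{:}\Sy_5$ [6]\\
$\Sp_6(2)$&$U_4(2){:}2$ [90],\quad $\Sy_8$ [90]\\
$\Omega_8^+(2)$&$\Sp_6(2)$ [512]\\
${}^2F_4(2)'$&$2.[2^8].5.4$ [5],\quad $2^2.[2^8].\Sy_3$ [3]\\
$M_{11}$&$M_{10}$ [16],\quad $L_2(11)$ [12]\\
$M_{12}$&$M_{11}$ [55]\\
$M_{22}$&$L_3(4)$ [64],\quad $2^4{:}\Al_6$ [45],\quad $2^4{:}\Sy_5$ [6]\\
$M_{24}$&$M_{23}$ [2024]\\
$J_2$&$2^{1+4}{:}\Al_5$ [5]\\ \hline
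\end{tabular}
\end{table}

Finally let $S=\Al_n$ with $n\geq14$. As $4\sqrt3<7$, it suffices to show that $7k(T)\leq|\Sy_n:T|$ when $T$ is primitive and does not contain $\Al_n$, and when $T=\Sy_a\wr\Sy_b$ with $ab=n$ and $a,b>1$. In the first case $|T|<3^n$ by~\cite{Maroti02}, and $7\cdot3^{(3n-1)/2}\leq n!$. In the second case the index is $n!/(a!^b\,b!)$. The inequality then follows from $k(T)=\pt(a)(\pt(a)+3)/2$ for $b=2$, and from $k(T)\leq\pt(a)^b\pt(b)$ for $b\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{goodline}]
Let $d$ be the dimension of $V$ over its endomorphism field. Line stabilizers are proper subgroups, so by Lemma~\ref{atlas} we may assume that $S\notin\mathcal L$.

\medskip
(1) \emph{$S=L_2(q)$ with $q\geq8$ and $q\neq9$.} By Dickson's list, every proper subgroup has $e\leq q+1$. Also $\gamma(S)(q+1)^2\leq|S|$. So every proper subgroup is small.

\medskip
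(2) \emph{$S$ is $\Al_5$, $L_2(7)$, $L_3(4)$ or $\Al_6$.} The proper subgroups that are not small are $C_5$ and $D_{10}$ in $\Al_5$, and $C_7$, $7{:}3$ and $\Sy_4$ in $L_2(7)$. For each of these take $\theta$ faithful. Then $O(Y,\theta)=1$, and $|Y|/\theta(1)$ is $5$ in $\Al_5$ and at most $8$ in $L_2(7)$. So \eqref{good} holds.

In $L_3(4)$ we have $\gamma=6\sqrt3$. Every proper subgroup other than $Y=2^4{:}\Al_5$ has $e\leq36$ and is small. The group $Y$ has three characters of degree $15$ which are permuted cyclically by the diagonal automorphisms. For one of these, $|Y|/\theta(1)=64$ and $|O(Y,\theta)|\leq2$. So $Y$ is good.

In $\Al_6$ the proper subgroups that are not small are $\Al_5$, $\Sy_4$ and those of order divisible by $9$. For $\Sy_4$ take $\theta(1)=3$. In the last case let $\theta$ be induced from a non-principal character of $3^2$. Then $|Y|/\theta(1)\leq9$. Moreover $|O(Y,\theta)|\leq2$, because $\Out(S)$ interchanges the two classes of subgroups $\Sy_4$, and also the two orbits of $3^2{:}4$ on non-principal characters of $3^2$. So these subgroups are good, and we only need a line fixed by no $\Al_5$. If $p\leq3$, take a line fixed by a Sylow $p$-subgroup. If $p\geq5$, then $d\geq3$. The lines fixed by a given $\Al_5$ lie in a subspace of dimension at most $d/2$, since $\Al_5$ is perfect and two conjugates generate $S$. So the twelve subgroups $\Al_5$ fix at most $12/25$ of the lines.

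\medskip
(3) \emph{$S=\Al_n$ with $n\geq7$.} Put $l=1$ if $n=7$, and $l=\lfloor(n-1)/3\rfloor$ otherwise. We claim that some line is fixed by no $\Alt(\Sigma)$ with $|\Sigma|\geq n-l$.

Let $A(\Sigma)$ be the unique minimal subgroup of $\hat S$ mapping onto $\Alt(\Sigma)$. It exists for $|\Sigma|\geq5$. It also exists for $|\Sigma|\geq3$ when $n\geq8$, since $\bZ(\hat S)$ is then a $2$-group. If $\Sigma$ meets $\Sigma'$, then $A(\Sigma)$ and $A(\Sigma')$ generate $A(\Sigma\cup\Sigma')$. Suppose that the claim fails. Then for each $0\neq x\in V$ there is a least set $T(x)$ of size at most $l$ such that $x$ is fixed by $A(\Sigma)$, where $\Sigma$ is the complement of $T(x)$. The set $T(x)$ is non-empty. Choose $x$ with $|T(x)|$ maximal, and a conjugate $x'$ with $T(x')\cap T(x)=\emptyset$. Let $\Sigma$ be the complement of $T(x')\cup T(x+x')$. Then $A(\Sigma)$ fixes $x$, and $\Sigma\not\subseteq T(x)$ because $3l<n$. Hence $\Sigma\cap T(x)=\emptyset$, and so $T(x)\subseteq T(x+x')$. In the same way $T(x')\subseteq T(x+x')$. This contradicts the choice of $x$.

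Let $Y$ be the stabilizer of a line as in the claim. We show that $Y$ is small. By Lemma~\ref{atlas} we may assume that $n\geq8$ and that $Y$ is intransitive. It suffices to prove that $e(Y)^2\leq n!/7$.

Suppose that $Y$ has an orbit of length $m=n-j$ with $1\leq j\leq l$. The group $T$ induced on this orbit does not contain $\Al_m$, since otherwise $Y$ would. Then $e(T)^2\leq m!$. This is immediate for $m=6$. For $m\geq7$ it follows from Lemma~\ref{atlas}, because $e(T)\leq2e(T\cap\Al_m)$ and $T\cap\Al_m$ lies in a proper transitive subgroup of $\Al_m$. Thus $e(Y)^2\leq m!\,j!\,\pt(j)\leq n!/7$.

Otherwise $Y\leq\Sy_a\times\Sy_{n-a}$ for some $a$ with $n/3\leq a\leq n/2$. For $n\geq13$ we have $7\pt(a)\pt(n-a)\leq\binom na$, by induction on $n$, and this suffices. For $n\leq12$ we use instead the values $b(\Sy_m)=2,3,6,16,35,90$ for $m=3,\dots,8$.

\medskip
(4) \emph{$S$ is any other group of Lie type, in characteristic $r$.} Put $\nu=|S|/|S|_r^2$. By \cite[\S\S3--5]{GS}, $S$ is generated by $\alpha$ conjugates of any non-identity element, where $\alpha$ may be taken as follows. For a classical group of dimension $n$ take $\alpha=n$ if $n\geq5$ and $S$ is not symplectic, and $\alpha=n+1$ otherwise. For an exceptional group of untwisted rank $\ell$ take $\alpha=\ell+3$, except that $\alpha=8$ for $F_4$.

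Let $d_0$ be the Landazuri--Seitz lower bound for the degrees of non-trivial projective representations in characteristic other than $r$, as given in \cite[Table~5.3.A]{KL}. Put $c=\lceil d_0/\alpha\rceil$. Let $\varphi=2\cdot3^{-c}$ if $r=2$, and $\varphi=2^{-c}$ otherwise. Substituting the order formulas, we find that $c\geq3$ and
\begin{equation}\label{cross}
\gamma(S)\bigl(1+(\nu-1)\varphi\bigr)^2\leq\nu
\end{equation}
for all the groups now under consideration. Since $c$ grows much faster than $\log\nu$, only the first few members of each family need attention. The closest cases are $U_3(5)$, $L_5(2)$ and $G_2(4)$. For these the left side is less than $7.75$, $9.24$, $14.38$, and the right side exceeds $8.06$, $9.53$, $14.99$, respectively.

If $p=r$, take a line fixed by a Sylow $p$-subgroup. Its stabilizer lies in a proper parabolic subgroup by Tits' lemma. It is small by Lemma~\ref{parabolic}, because $\gamma(S)\leq\nu$.

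Now let $p\neq r$. We count eigenvectors, as is usual in work on regular orbits; see for instance~\cite{Lee}. Every eigenspace of a non-central element of $\hat S$ has codimension at least $c$. So a non-identity element of $S$ fixes a proportion at most $2^{-c}$ of the lines if the field has order $2$, and at most $2q^{-c}$ if it has order $q\geq3$. In either case the proportion is at most $\varphi$.

Let $\St$ be the Steinberg character. For $Y\leq S$, write $\St_Y=\sum m_\theta\theta$. Then $\St(1)\leq b(Y)\sum m_\theta^2$, which means that
\[e(Y)\leq\frac1{\St(1)}\sum_{g\in Y}|\St(g)|^2.\]
Averaging over all lines, we find a line stabilizer $Y$ with $e(Y)\leq|S|_r(1+(\nu-1)\varphi)$. It is small by \eqref{cross}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{orbit}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{orbit}]
We argue by induction on $|H|$. Let $E$ be the product of the components of $H$, and put $C=\bC_H(E)$.

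\medskip
\emph{Step 1. A decomposition of $V$.}
Write $V=\bigoplus_{i\in\Omega}V_i$, where the $V_i$ are non-zero $E$-submodules permuted by $H$ and $|\Omega|$ is as large as possible. Let $L_i$ be the group induced on $V_i$ by its stabilizer in $H$. For a subgroup $B$ of this stabilizer, let $B^i$ be its image in $L_i$. By maximality, $V_i$ is an irreducible $L_i$-module over a prime field and is homogeneous for $E$. Moreover every commutative semisimple $L_i$-invariant subalgebra of $\End_E(V_i)$ is a field.

Let $\Omega_0$ be the set of $i$ with $\End_E(V_i)\cong M_2(\FF_2)$, and put $\Omega_1=\Omega\setminus\Omega_0$. Let $C_0$ be the kernel of $C$ on $\bigoplus_{i\in\Omega_0}V_i$, and let $K$ be the kernel of $C_0$ on the set $\Omega_1$. Both are normal in $H$. The group $K$ has no components, and $\bZ(E)\leq\bZ(K)$.

For $i\in\Omega_1$ let $F_i$ be maximal among the $L_i$-invariant subfields of $\End_E(V_i)$ containing $\bZ(\bF(K))^i$. We make these choices compatibly with the action of $H$. The field $F_i$ contains the centre of $\End_E(V_i)$. Let $D_i$ be the product of $F_i^\times$ and the group of elements of $L_i$ that centralize both $F_i$ and $E^i$. Then every $L_i$-invariant abelian subgroup of $D_i$ lies in $F_i^\times$.

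The usual structure theory (compare \cite[\S1]{ManzWolf}) now shows that $\bF(D_i)$ is a central product, over $F_i^\times$, of groups $R_a$ as in Lemma~\ref{lines}, for distinct primes. We call the spaces $W_a=R_a/F_i^\times$ the \emph{atoms} of $V_i$. Every $L_i$-submodule of an atom is non-degenerate, since its radical lifts to an invariant abelian subgroup. So atoms are completely reducible for $L_i$, and hence for $K$. The group $K$ normalizes the matrix algebra $F_i[R_a]$, and so permutes the lines of the natural module of $R_a$.

Call an atom \emph{tiny} if it has no regular line. A space of type $\mathrm O_2^+$ has a unique non-singular vector, so it cannot be an $L_i$-submodule of a real atom. By Lemma~\ref{lines}(1), a tiny atom therefore has order $4$ with $|F_i|=5$, or has type $\mathrm O_4^-$ with $|F_i|=3$. In both cases it is irreducible for $L_i$.

\medskip
\emph{Step 2. Some normal subgroups.}
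Let $K_1$ be the group of elements of $K$ that are $F_i$-linear for all $i\in\Omega_1$. Let $A\leq K_1$ consist of those that act on each of these $V_i$ as a scalar in $F_i$. Put
\[N=\bF(K_1),\qquad W=N/A,\qquad K_2=\bC_K(W),\qquad X=K/K_2.\]
The groups $A$, $N$, $K_1$, $K_2$ are normal in $H$, and $\bZ(E)\leq\bZ(\bF(K))\leq A$. Also $N^i\leq\bF(D_i)$ and $\bZ(N)=A$.

The group $K_1\cap K_2$ centralizes $A$ and $N/A$, and $N=\bF^*(K_1)$ contains its centralizer in $K_1$. Hence $K_1\cap K_2$ is nilpotent, and so equals $N$. As $K/K_1$ is abelian, $[K,K_2]\leq N$. It follows that the normal subgroup $K_2^i\cap D_i$ of $L_i$ is nilpotent, so
\begin{equation}\label{inF}
K_2^i\cap D_i\leq\bF(D_i).
\end{equation}

Choose $J\subseteq\Omega_1$ minimal such that $K$ is faithful on $\bigoplus_{i\in J}V_i$. For $i\in J$, the kernel of $K$ on the sum over $J\setminus\{i\}$ contains a minimal normal subgroup of $K$. This subgroup lies in $\bZ(\bF(K))\leq A$. Thus:
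\begin{equation}\label{private}
\text{for $i\in J$, some $1\neq z\in A$ is trivial on $V_j$ for all $j\in J\setminus\{i\}$.}
\end{equation}

Call $i\in J$ \emph{special} if $|F_i|=4$ and $K_2^i$ contains an element $\sigma$ that is not $F_i$-linear. In that case the image of $K_2^i\cap D_i$ in $\bF(D_i)/F_i^\times$ is a non-degenerate space over $\FF_3$. The element $\sigma$ inverts the form. It also acts trivially on this space, by complete reducibility and because $[K,K_2]\leq N$. So the image is zero, that is, $K_2^i\cap D_i\leq F_i^\times$.

Let $\mathcal A$ index the atoms of the $V_i$ with $i\in J$ not special. Let $N^*$ be the group of elements of $K_2$ that are $F_i$-linear for all $i\in J$. By \eqref{inF} there is a homomorphism $N^*\to\bigoplus_{a\in\mathcal A}W_a$. Let $W^*$ be its image. Its kernel $A^*$ acts by scalars on each $V_i$ with $i\in J$. Since $K$ is faithful on the sum of these $V_i$, we have $N\cap A^*=\bZ(N)=A$. So we may regard $W$ as a $K$-submodule of $W^*$.

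\medskip
\emph{Step 3. The support.}
Apply Proposition~\ref{perm} to $P=C_0/K$ acting on $\Omega_1$. This gives $\Delta_1\supseteq J$ with
\begin{equation}\label{top1}
t(P_{\Delta_1})^2\leq2^{|J|}\,|C_0:K|.
\end{equation}

For $i\in\Omega_0$ write $V_i=U_i\otimes V_i'$, where $|U_i|=4$ and $V_i'$ is an absolutely irreducible $\FF_2E$-module. Fix $0\neq u_i\in U_i$. Let $P^0$ be the group induced by $C$ on $\Omega_0$, and let $B_i\leq\GL(U_i)$ be the coordinate factors of the kernel of this action. Each $B_i$ is $1$, $C_3$ or $\Sy_3$, so $t(B_i)\,t((B_i)_{u_i})\leq|B_i|$. For $\Delta\subseteq\Omega_0$ put
\[\tau(\Delta)=t(P^0_\Delta)\prod_{i\in\Delta}t((B_i)_{u_i})\prod_{i\in\Omega_0\setminus\Delta}t(B_i).\]
By Proposition~\ref{perm} there is a set $\Delta$ with $t(P^0_\Delta)^2\leq|P^0|$, and then $\tau(\Delta)\tau(\Omega_0\setminus\Delta)\leq|C:C_0|$. So one of these two sets, say $\Delta_0$, satisfies
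\begin{equation}\label{top0}
\tau(\Delta_0)^2\leq|C:C_0|.
\end{equation}
Let $\Lambda$ be the union of $\Delta_0\cup\Delta_1$ and all $C$-orbits on $\Omega$ that are disjoint from it. This will be the support of $v$.

\medskip
\emph{Step 4. Lines for the atoms.}
We claim that there are lines $x_a$ in the natural modules of the $R_a$, for $a\in\mathcal A$, such that
\begin{equation}\label{atoms}
|W_x|^2\,e(X_x)^2\leq|W^*|\,|X|.
\end{equation}
Here $W_x$ is the stabilizer of all the $x_a$ in $W^*$, and $X_x$ is the image in $X$ of their common stabilizer in $K$.

First take the tiny atoms, in some order. The projection of $W$ to such an atom is invariant under the relevant $L_i$, so it is $0$ or $W_a$. Let $B_a$ be the coordinate factors of $X$ on these projections, and $X'$ the kernel on all of them. Let $W_a'$ be the projection to $W_a$ of the part of $W^*$ that vanishes on the earlier tiny atoms, and $W'$ the part of $W^*$ that vanishes on all of them. Then $[W_a,B_a]\leq W_a'$ and $[W,X']\leq W'$.

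Consider the three non-zero vectors of $W_a$ if $|W_a|=4$, and the five non-zero singular vectors if $|W_a|=16$. Each of them generates the stabilizer of a line. We choose one of them, say $w$, and a corresponding line $x_a$, so that
\begin{equation}\label{tiny}
|W_a'\cap\langle w\rangle|^2\,t((B_a)_w)^2\leq|W_a'|\,|B_a|.
\end{equation}
If $B_a=1$, any $w$ will do when $|W_a'|\geq4$, and otherwise we take $w\notin W_a'$. If $B_a\neq1$, then $\bO_2(B_a)=1$, so we can take $w$ in an orbit of length at least $3$. The space $[W_a,B_a]$ is non-degenerate. If it has order $4$, then $B_a$ is $C_3$ or $\Sy_3$, and \eqref{tiny} is clear. If it has order $16$, then $(B_a)_w\leq\Sy_4$, so $t((B_a)_w)^2\leq5|B_a|/3$ and \eqref{tiny} holds again.

The group $X'$ is faithful on $[W,X']$. Choose one irreducible $K$-submodule of $[W,X']$ of each isomorphism type. In characteristic $2$, discard one from each pair of distinct, mutually dual types. Then $X'$ is faithful on the sum of the chosen modules $U$, and $\prod|U|\leq|W'|$. Using a suitable projection, identify each $U$ with a submodule of an atom that is not tiny. There $U$ is either non-degenerate or totally isotropic.

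Call $U$ \emph{low} if $\dim U\leq3$, or if $U$ is non-degenerate of order $2^4$, or if $U$ is non-degenerate of order $2^6$ in a real atom. Let $X''$ be the kernel of $X'$ on the low modules. Lemma~\ref{lowdim}, applied to the coordinate factors, gives
\begin{equation}\label{low}
t(X'/X'')^2\leq|X':X''|\prod_{U\text{ low}}|U|.
\end{equation}

Let $M_a$ be the sum of the remaining modules $U$ in $W_a$. The group $X''$ is faithful and completely reducible on $\bigoplus M_a$, and $|X''|<|H|$ unless $X''=1$. By induction there is a vector $w=(w_a)\in\bigoplus M_a$ with
\begin{equation}\label{ind}
e(X''_w)^2\leq|X''|.
\end{equation}

For each atom that is not tiny we now choose $x_a$ so that
\begin{equation}\label{cost}
(s_ao_a)^2\leq|M_a|.
\end{equation}
Here $s_a$ is the order of the stabilizer of $x_a$ in $W_a$, and $o_a$ is the length of the orbit of $w_a$ under the stabilizer of $x_a$ in $K$. If $w_a=0$, a regular line will do. Otherwise $\dim M_a\geq4$, and $W_a$ meets the conditions on $n$ in Lemma~\ref{lines}(2). Unless $W_a$ is real and $Q(w_a)=1$, take a line with stabilizer $\langle w_a\rangle$. If $W_a$ has characteristic $r$, then $s_ao_a\leq r(r-1)$, and \eqref{cost} follows.

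Suppose that $W_a$ is real and $Q(w_a)=1$. The summands $U$ of $M_a$ are mutually orthogonal, since no two are dual. The totally isotropic ones are totally singular, since $Q$ restricts to an invariant linear form on them. So $w_a$ has a non-singular component in some non-degenerate summand, and this summand has dimension at least $8$. Hence $w_a$ lies in an anisotropic plane $\Pi\leq M_a$. Take $x_a$ as in Lemma~\ref{lines}(3). Then $s_a=1$, and the images of $\Pi$ under the stabilizer of $x_a$ are mutually orthogonal planes in $M_a$. So $o_a\leq\frac32\dim M_a\leq|M_a|^{1/2}$, as required.

With these choices,
\begin{align*}
|W_x|&\leq\prod_{\text{tiny}}|W_a'\cap\langle w\rangle|\cdot\prod_{\text{not tiny}}s_a,\\
e(X_x)&\leq\prod_{\text{tiny}}t((B_a)_w)\cdot t(X'/X'')\cdot e(X''_w)\prod_{\text{not tiny}}o_a,
\end{align*}
where the factors for tiny atoms are those of \eqref{tiny}. Multiplying \eqref{tiny}--\eqref{cost} now gives \eqref{atoms}.

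\medskip
\emph{Step 5. The vector.}
We choose $0\neq v_i\in V_i$ for $i\in\Lambda$, and put $v=\sum v_i$ and $Y=H_v$.

Let $i\in\Lambda\cap\Omega_1$ be not special. The $F_i$-algebras spanned by the groups $R_a$, and by the components acting non-trivially on $V_i$, are mutually commuting full matrix algebras. So $V_i$ is the tensor product of their natural modules and a multiplicity space. Take $v_i$ to be a pure tensor. Its factor for a component $\hat S$ is chosen inside an irreducible module for $\hat S$ over the prime field, on a line given by Proposition~\ref{goodline}. Its factor for $a\in\mathcal A$ is chosen on $x_a$. The other factors are arbitrary non-zero vectors.

For $i\in\Lambda\cap\Omega_0$ take $v_i=u_i\otimes v_i'$, where $v_i'\in V_i'$ is a pure tensor chosen for the components in the same way.

Let $i$ be special. The element $\sigma$ centralizes $E^i$, so the centre of $\End_E(V_i)$ is $\FF_2$. Thus again $V_i=U_i\otimes V_i'$ over $\FF_2$. Now $U_i$ is an $F_i$-space, of dimension at least $2$ because $i\notin\Omega_0$. We have $K_2^i\leq F_i^\times\langle\sigma\rangle$ and $\sigma^2=1$. So the non-linear elements of $K_2^i$ fix only those $F_i$-lines of $U_i$ that are spanned by vectors fixed by $\sigma$. Take $u_i$ on some other line, and put $v_i=u_i\otimes v_i'$ as before.

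Let $M$ be the stabilizer in $K_2$ of all the lines $F_iv_i$ with $i\in J$, and let $M_0$ be its kernel on their sum. Then $M_0\leq N^*$ and $M_0\cap A^*=1$. Hence
\[|M_0|\leq|W_x|\qquad\text{and}\qquad|M|\leq|K_2|\,|W_x|/|W^*|.\]
The coordinate factors of $M/M_0$ on these lines are subgroups of the groups $\GaL_1(F_i)$. They are non-trivial by \eqref{private}. They are linear whenever $|F_i|=4$, by our choice for special $i$. So Lemma~\ref{semilinear} applies to all of them. We may multiply each $v_i$ by an element of $F_i^\times$ without affecting the earlier choices. Doing so suitably, we get
\begin{equation}\label{bottom}
|Y\cap K_2|^2\leq\frac{|M_0|^2\,|M:M_0|}{2^{|J|}}\leq\frac{|W_x|^2\,|K_2|}{2^{|J|}\,|W^*|}.
\end{equation}

\medskip
\emph{Step 6. Conclusion.}
Since $E\cap K_2=\bZ(E)$, we have
\[EC/K_2=\Bigl(\prod S\Bigr)\times C/K_2,\]
where $S=\hat S/\bZ(\hat S)$ and $\hat S$ runs over the components of $H$. For $i\in\Lambda$, the vector $v_i$ generates an irreducible $\hat S$-module. The normalizer in $S$ of its annihilator in $\mathbb Z\hat S$ is the stabilizer of its line over the endomorphism field. Let $Y_S$ be the intersection of these normalizers over $i\in\Lambda$. Then $Y$ permutes the groups $Y_S$.

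The set $\Lambda$ meets every $C$-orbit, so $\hat S$ acts non-trivially on some $V_i$ with $i\in\Lambda$. Hence $Y_S$ is good. Choose $\theta_S\in\Irr(Y_S)$ as in \eqref{good}, and put
\[Y_E=\prod Y_S,\qquad\theta=\prod\theta_S\in\Irr(Y_E),\qquad\Gamma=(YK_2/K_2)\,Y_E\leq H/K_2.\]

An element of $Y\cap EK$ fixes every $v_i$. So it normalizes the annihilator of $v_i$ in each $\mathbb Z\hat S$ and in each $F_i[R_a]$, and its image in $EK/K_2$ lies in $Y_E\times X_x$. It follows that
\[\Gamma\cap EK/K_2=Y_E\times Y_X\qquad\text{for some }Y_X\leq X_x.\]

Let $Y_C$ be the image of $Y\cap EC$ in $EC/EK\cong C/K$. It stabilizes $\Delta_0$ and $\Delta_1$. Those of its elements that act trivially on $\Omega_0$ fix $u_i$ for all $i\in\Delta_0$. By \eqref{top1} and \eqref{top0},
\begin{equation}\label{middle}
t(Y_C)^2\leq\tau(\Delta_0)^2\,t(P_{\Delta_1})^2\leq2^{|J|}\,|C:K|.
\end{equation}

Let $I$ be the inertia group of $\theta$ in $\Gamma$, and let $T$ be its image in $H/EC$. The group $T$ permutes the components. The kernel of this action embeds in $\prod O(Y_S,\theta_S)$. Therefore $k(T)\leq\prod\sqrt3\,\kappa(O(Y_S,\theta_S))$. By Lemma~\ref{t}(3) and \eqref{good},
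\begin{equation}\label{comp}
\bigl(|Y_E|/\theta(1)\bigr)^2\,t(T)^2\leq|H:EC|\prod|S|=|H:C|.
\end{equation}

Take $\xi\in\Irr(Y_X)$ of largest degree. The group $I/(Y_E\times Y_X)$ has a normal subgroup that embeds in $Y_C$, with quotient $T$. So some $\chi\in\Irr(I)$ over $\theta\times\xi$ satisfies
\[|I|/\chi(1)\leq\bigl(|Y_E|/\theta(1)\bigr)\,e(X_x)\,t(Y_C)\,t(T).\]
By the Clifford correspondence $\chi^\Gamma$ is irreducible, so $e(\Gamma)\leq|I|/\chi(1)$. Also $e(Y)\leq|Y\cap K_2|\,e(\Gamma)$. Combining \eqref{atoms}, \eqref{bottom}, \eqref{middle} and \eqref{comp}, we obtain
\[e(Y)^2\leq\frac{|K_2|\,|X|}{2^{|J|}}\cdot2^{|J|}\,|C:K|\cdot|H:C|=|H|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $b(G/\Phi(G))\leq b(G)$, we may assume that $\Phi(G)=1$. Then $\tF(G)=V\times T$, where $V=\bF(G)$ and $T$ is a direct product of non-abelian simple groups $S$. By Gasch\"utz's theorems \cite[III.4.4, 4.5]{Huppert}, $V$ is abelian, completely reducible and complemented in $G$. Hence $C:=\bC_G(T)$ is a semidirect product $V\rtimes H$. The group $H$ is completely reducible on $V$ by Clifford's theorem. It is faithful on $V$ because $V\times T$ contains its centralizer.

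Apply Theorem~\ref{orbit} to $\Irr(V)$, and let $\lambda$ be the resulting character. It extends to its inertia group $VH_\lambda$. So Gallagher's theorem and the Clifford correspondence give
\[b(C)\geq|H:H_\lambda|\,b(H_\lambda)\geq|H|^{1/2}.\]
In other words, $e(C)^2\leq|C||V|$.

The group $G/(C\times T)$ permutes the simple factors of $T$, and the kernel of this action embeds in $\prod\Out(S)$. So it has at most $\prod\gamma(S)$ classes. By Lemma~\ref{t},
\[e(G)^2\leq e(C)^2\,e(T)^2\,|G:CT|\prod\gamma(S)\leq|G|\,|V|\,|T|\prod\frac{\gamma(S)}{b(S)^2}.\]
Equivalently,
\[|G:\tF(G)|\leq b(G)^2\prod\frac{\gamma(S)}{b(S)^2}.\]
Finally $\gamma(S)\leq b(S)^2$ for every $S$. Indeed $b(S)\geq5$ always, and $|\Out(S)|\leq4$ unless $S$ is of Lie type. For Lie type, $|\Out(S)|\leq\St(1)\leq b(S)$.
\end{proof}

\begin{remark}
We always have $\bF^*(G)\leq\tF(G)$. The two can differ when a simple group acts non-trivially on a chief factor inside $\Phi(G)$, as in $\SL_2(\mathbb Z/p^2\mathbb Z)$ for $p\geq5$. Our argument uses only characters of $G/\Phi(G)$, and so it leaves the following open.
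\end{remark}

\begin{question}
Does $|G:\bF^*(G)|\leq b(G)^2$ hold for every finite group $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHR} J.\,N. Bray, D.\,F. Holt and C.\,M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.

\bibitem{Carter} R.\,W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{Atlas} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A. Parker and R.\,A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{CHMN} J.\,P. Cossey, Z. Halasi, A. Mar\'oti and H.\,N. Nguyen, On a conjecture of Gluck, \emph{Math. Z.} \textbf{279} (2015), 1067--1080.

\bibitem{DHM} A. Devillers, S. Harper and L. Morgan, The distinguishing number of quasiprimitive and semiprimitive groups, arXiv:1808.08705.

\bibitem{DLP} H. Dietrich, M. Lee and T. Popiel, The maximal subgroups of the Monster, \emph{Adv. Math.} \textbf{469} (2025).

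\bibitem{Gallagher} P.\,X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{Gluck} D. Gluck, The largest irreducible character degree of a finite group, \emph{Canad. J. Math.} \textbf{37} (1985), 442--451.

\bibitem{GMRS} D. Gluck, K. Magaard, U. Riese and P. Schmid, The solution of the $k(GV)$-problem, \emph{J. Algebra} \textbf{279} (2004), 694--719.

\bibitem{GS} R.\,M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} \textbf{268} (2003), 519--571.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isaacs} I.\,M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{Lee} M. Lee, Regular orbits of quasisimple linear groups I, arXiv:1911.05785.

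\bibitem{ManzWolf} O. Manz and T.\,R. Wolf, \emph{Representations of solvable groups}, Cambridge University Press, 1993.

\bibitem{Maroti02} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} \textbf{258} (2002), 631--640.

\bibitem{Maroti05} A. Mar\'oti, Bounding the number of conjugacy classes of a permutation group, \emph{J. Group Theory} \textbf{8} (2005), 273--289.

\bibitem{MoretoWolf} A. Moret\'o and T.\,R. Wolf, Orbit sizes, character degrees and Sylow subgroups, \emph{Adv. Math.} \textbf{184} (2004), 18--36.

\bibitem{Seress} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, \emph{Bull. London Math. Soc.} \textbf{29} (1997), 697--704.

\bibitem{Wilson} R.\,A. Wilson, \emph{The finite simple groups}, Springer, 2009.

\bibitem{Yang} Y. Yang, On Gluck's conjecture, arXiv:2010.08073.

\bibitem{Zhang} B. Zhang, A proof of Gluck's conjecture, arXiv:2608.11525.

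\end{thebibliography}

\end{document}
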